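\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A four-variable identity for the Hurwitz zeta function]
{A four-variable identity for values of the Hurwitz zeta function and the limits of Markov--WZ acceleration}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove an Ap\'ery-like identity in four variables which has the bivariate identities of
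Kh.~and T.~Hessami Pilehrood as a limiting case. It gives a bivariate generating function identity for even
zeta values, and a geometrically convergent hypergeometric series for $\zeta(4,\alpha)$ for every $\alpha$.
We then prove that the identity is best possible in two senses. A Markov--WZ acceleration of a
combination of digamma values, with linear arguments, has at most four independent variables. For
kernels whose shifted factorials grow at a common rate, $\zeta(s,\alpha)$ has a hypergeometric
acceleration if and only if $s=2,3,4$.
\end{abstract}

\maketitle

\section{Introduction}

For ${\rm Re}\,s>1$ and $\alpha\ne0,-1,-2,\ldots$ let
$$
\zeta(s,\alpha)=\sum_{k=0}^{\infty}\frac1{(k+\alpha)^s},\qquad \zeta(s)=\zeta(s,1).
$$
We write $(x)_n=\Gamma(x+n)/\Gamma(x)$. An expression such as $(1\pm a\pm b)_n$ stands for the product over
all choices of signs.

Markov's series \cite{ma}
$$
\zeta(3)=\frac52\sum_{n=1}^{\infty}\frac{(-1)^{n-1}}{n^3\binom{2n}n}
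$$
is the constant term of Koecher's generating function identity for $\zeta(2n+3)$ \cite{ko}, and also of the
identity for $\zeta(4n+3)$ found by Borwein and Bradley \cite{bb} and proved by Almkvist and Granville \cite{ag}.
Both are special cases of Cohen's formula
\begin{equation}\label{cohen}
\sum_{k=1}^{\infty}\frac{k}{k^4-x^2k^2-y^4}=\frac12\sum_{n=1}^{\infty}
\frac{(-1)^{n-1}}{n\binom{2n}n}\,\frac{5n^2-x^2}{n^4-x^2n^2-y^4}
\prod_{m=1}^{n-1}\frac{(m^2-x^2)^2+4y^4}{m^4-x^2m^2-y^4},
\end{equation}
established by Bradley \cite{br} and Rivoal \cite{ri}. A one-parameter identity for $\zeta(2n+2)$ is due to
Bailey, Borwein and Bradley \cite{bbb}.

Kh.~and T.~Hessami Pilehrood \cite{hp} brought all these formulas under one identity. Put
$$
D(t)=(t^2-a^2)(t^2-b^2),\qquad D_n(t)=\prod_{j=0}^{n-1}D(t+j)=(t\pm a)_n(t\pm b)_n,
$$
$$
S(\alpha)=\sum_{k=0}^{\infty}\frac{2(k+\alpha)}{D(k+\alpha)},\qquad
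g_n=\frac{(-1)^{n-1}(1\pm a\pm b)_{n-1}}{n\binom{2n}n}.
$$
Their result is
\begin{equation}\label{hp}
S(\alpha)=\sum_{n=1}^{\infty}g_n\,\frac{5n^2+6n(\alpha-1)+2(\alpha-1)^2-a^2-b^2}{D_n(\alpha)}.
\end{equation}
This is Theorem~3 of \cite{hp}. Replacing $(\alpha,a,b)$ by
$(\frac{\alpha+\beta}2,\,a+\frac{\alpha-\beta}2,\,a-\frac{\alpha-\beta}2)$ turns it into Theorem~1 of that paper,
which generates the differences $\zeta(2n+2,\alpha)-\zeta(2n+2,\beta)$. The lack of a formula like
(\ref{cohen}) for even zeta values is also pointed out there.

The pattern is clearest in terms of $\psi=\Gamma'/\Gamma$ and the operator
$\Delta_yf(x)=f(x+y/2)-f(x-y/2)$. We have
\begin{equation}\label{second}
(a^2-b^2)S(\alpha)=-\Delta_{a+b}\Delta_{a-b}\,\psi(\alpha).
\end{equation}
Thus (\ref{hp}) expresses the general second difference of $\psi$ as a single hypergeometric series, and its confluent
case is a series for $\zeta(3,\alpha)$. In the same way, the Hurwitz form of the Bailey--Borwein--Bradley identity
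given in \cite{hp} treats the first difference and $\zeta(2,\alpha)$.

Later work placed (\ref{hp}) in larger families. Chu and Zhang \cite{cz} accelerated the five-parameter series attached
to Dougall's ${}_5F_4$ sum. Au \cite{au1,au2} developed the theory of WZ seeds, among them one attached to Dougall's
${}_7F_6$ sum, and proved the series of Cullen and Zhao for $1/\pi^4$ and Zhao's series for $\pi^4$ and $\zeta(5)$.
Shalev \cite{sh} used the same seed to extend the series for $1/\pi^4$ to four-parameter identities with
trigonometric sums. For a free parameter $\alpha$, however, the fast hypergeometric series that we know of, including
the recent ones of Guillera \cite{gu} and Zuniga \cite{zu}, concern only $\zeta(2,\alpha)$ and $\zeta(3,\alpha)$.
For $\zeta(4,\alpha)$ there are continued fractions \cite[\S5.3]{co} and series containing harmonic sums.

In this paper we take one more step and show that it is the last. In Section~\ref{S3} we express the general
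third difference of $\psi$ as a single hypergeometric series, with ratio $-27/256$ or $1/4096$. Identity (\ref{hp})
is a limiting case. The confluent cases are a bivariate identity for even zeta values and a series for
$\zeta(4,\alpha)$. In Section~\ref{S4} we prove that no identity of this kind has more than four variables. In
particular there is none for the fourth difference. In Section~\ref{S5} we prove that kernels of the shape used in
\cite{hp}, with any number of factors and any complex parameters, give no such series for $\zeta(s,\alpha)$ with $s\ge5$.

\section{Background}\label{S2}

Let $R(x)$ be a rational function. By a {\it WZ pair for} $R$ we mean two sequences $F(n,x)$, $G(n,x)$, $n\ge0$,
of rational functions of $x$ such that
\begin{equation}\label{WZ}
F(0,x)=R(x),\qquad F(n+1,x)-F(n,x)=G(n,x+1)-G(n,x).
\end{equation}
The Markov--WZ method \cite{ma,mz} looks for a pair in which $F(n,x)$ decays faster and faster as $x\to\infty$, and
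transforms $\sum_kR(x+k)$ into $\sum_nG(n,x)$. The result is an Ap\'ery-like identity when $F$ and $G$ are
hypergeometric in $n$. Note that (\ref{WZ}) makes $F(n,x)-R(x)$ a {\it difference}, that is, a function
$f(x+1)-f(x)$ with $f$ rational.

Section~\ref{S3} needs nothing more. The other two sections use the following known results. We write
$\theta=t\,d/dt$. For an operator $\cL$ over $\C(t)$ we denote by $\cV$ its space of solutions, by
$\cG\subset GL(\cV)$ its differential Galois group, and by $\fg$ the derived algebra of ${\rm Lie}\,\cG$.

\medskip
\noindent{\bf Proposition A.} (Katz \cite[\S3.2, \S3.5 and Theorem 3.6]{ka}) {\it Let $\cL=A(\theta)-tB(\theta)$, where
$A,B$ are polynomials of degrees $N>m\ge0$ and no root of $A$ is congruent modulo $\Z$ to a root of $B$. Put $d=N-m$.

{\rm(i)} $\cL$ is irreducible. Its differential module does not change when the roots of $A$ and $B$ are shifted by integers.

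{\rm(ii)} Suppose that there is no integer $M>1$ for which both multisets of roots are invariant modulo $\Z$ under
translation by $1/M$. Then $\fg$ acts irreducibly on $\cV$. Moreover, either $\fg=\fsl_N$, or $d$ is even and $\fg$ is
$\mathfrak{so}_N$ or $\mathfrak{sp}_N$, or $d=6$ and $\fg$ is in the following table.}
$$
\begin{array}{c|l|l}
N&\fg&\text{decomposition of }{\rm End}\,\cV\\ \hline
7&\fg_2&1+7+14+27\\
8&\mathfrak{so}_7\ (\text{spin representation})&1+7+21+35\\
8&\fsl_3\ (\text{adjoint representation})&1+8+8+10+10+27\\
8&\fsl_2\times\fsl_2\times\fsl_2&(1+3)\otimes(1+3)\otimes(1+3)\\
8&\fsl_2\times\mathfrak{sp}_4&(1+3)\otimes(1+5+10)\\
8&\fsl_2\times\fsl_4&(1+3)\otimes(1+15)\\
9&\fsl_3\times\fsl_3&(1+8)\otimes(1+8)
\end{array}
$$
In the last four rows $\cV$ is the tensor product of the standard representations. We have added the last column,
which lists the dimensions of the irreducible constituents.

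The next statement follows from the Newton polygon at infinity and from the fact that $\cG$ contains the exponential
torus and the formal monodromy \cite[Chapter 3]{ps}.

\medskip
\noindent{\bf Proposition B.} {\it Let $A,B$ be any nonzero polynomials with $d=\deg A-\deg B>0$, and let $\omega=e^{2\pi i/d}$.
The exponential parts at infinity of the solutions of $A(\theta)-tB(\theta)$ are $0$, taken $\deg B$ times, and
$\kappa\omega^jt^{1/d}$, $0\le j<d$, for some $\kappa\ne0$. There is a semisimple $X\in{\rm Lie}\,\cG$ such that the
exponential parts attached to any representation of $\cG$ are $\kappa\xi t^{1/d}$, where $\xi$ runs over the eigenvalues
of $X$ in that representation. There is also $g_\infty\in\cG$ with $g_\infty Xg_\infty^{-1}=\omega X$.}

\medskip
\noindent{\bf Proposition C.} (Edelstein and Kelly \cite{ek}) {\it Take three disjoint nonempty finite sets in a real
projective space. If every line that meets two of them also meets the third, then they lie in a projective subspace of
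dimension at most $3$.}

\section{The identities}\label{S3}

In this section $a,b,\alpha,\beta$ are complex numbers, and none of $\alpha\pm a$, $\alpha\pm b$, $\beta\pm a$,
$\beta\pm b$ belongs to $\{0,-1,-2,\ldots\}$. We put
$$
\sigma=\alpha+\beta,\qquad\delta=\beta-\alpha,\qquad E(n)=(n\pm a\pm b)=(n^2-a^2-b^2)^2-4a^2b^2.
$$
With $U=(\alpha+n-1)(\alpha+2n-1)$ and $V=(\beta+n-1)(\beta+2n-1)$ we define the polynomials
\begin{align*}
Q_n(\alpha,\beta)&=2UV+(n^2-a^2-b^2)(U+V)+2a^2b^2,\\
T_n(\alpha,\beta)&=\bigl((\alpha+\beta+n)^2+n(\beta-\alpha)\bigr)\bigl(\alpha^2+(\beta+n)^2-a^2-b^2\bigr)-D(\alpha)-D(\beta+n).
\end{align*}

\begin{theorem}\label{t1}
We have
\begin{equation}\label{main}
S(\alpha)-S(\beta)=\sum_{n=1}^{\infty}g_n\,
\frac{(\delta)_{2n-1}\,(\sigma+n-1)_{2n-2}}{D_n(\alpha)\,D_{n+1}(\beta+n-1)}\,p(n),
\end{equation}
where
\begin{align*}
p(n)={}&(\sigma+n-2)\,D(\beta+2n-1)\,Q_n(\alpha,\beta+n-1)\\
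&+nE(n)(2\beta+3n-2)(\sigma+3n-3)(\sigma+3n-2)(\delta+2n-1).
\end{align*}
Locally uniformly in the parameters, the $n$th term is $O(n^C(27/256)^n)$ for some $C$.
\end{theorem}

As $\beta\to+\infty$, we have $S(\beta)\to0$ and the $n$th term of (\ref{main}) tends to
$g_n(2U+n^2-a^2-b^2)/D_n(\alpha)$. This is the $n$th term of (\ref{hp}). The same function has a faster expansion.

\begin{theorem}\label{t2}
We have
\begin{equation}\label{fast}
S(\alpha)-S(\beta)=\sum_{n=1}^{\infty}g_n\,
\frac{(\delta-n+1)_{2n-1}\,(\sigma+2n-1)_{2n-3}}{D_{n+1}(\alpha+n-1)\,D_{n+1}(\beta+n-1)}\,q(n),
\end{equation}
where
\begin{align*}
q(n)={}&2(2n-1)(\sigma+3n-3)D(\alpha+2n-1)D(\beta+2n-1)\,T_{n-1}(\alpha+n-1,\beta+n-1)\\
&+(\sigma+4n-4)(\sigma+4n-3)D(\alpha+n-1)D(\beta+n-1)\,Q_n(\alpha+n,\beta+n).
\end{align*}
For $n=1$ the factor $(\sigma+1)_{-1}=1/\sigma$ is to be cancelled against $q(1)$. Locally uniformly in the parameters,
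the $n$th term is $O(n^C4096^{-n})$ for some $C$.
\end{theorem}

Both theorems come from one relation. Put $c_n=(-1)^n(1\pm a\pm b)_n/\binom{2n}n$, so that
$c_{n-1}=2(2n-1)g_n$ and $c_n=-nE(n)g_n$. Define
$$
F_n(\alpha,\beta)=c_n\frac{(2\alpha+n)(\sigma)_{2n}(\delta-n)_{2n}}{D_{n+1}(\alpha)D_n(\beta)},\qquad
G_n(\alpha,\beta)=g_n\frac{(\sigma-1)_{2n-1}(\delta-n+1)_{2n-1}Q_n(\alpha,\beta)}{D_n(\alpha)D_n(\beta)},
$$
where $\sigma$ and $\delta$ are always formed from the two arguments. As a function of $k$, $F_n(\alpha+k,\beta)$ is a
very-well-poised term satisfying Dougall's balancing condition. So Lemma~\ref{l1} below is an explicit degenerate case of
Au's ${}_7F_6$ seed \cite{au1}, and our two ratios are those of the series of Zhao and Cullen. The additional feature
that we use is the antisymmetry $G_n(\beta,\alpha)=-G_n(\alpha,\beta)$.

\begin{lemma}\label{l1}
For $n\ge1$ we have $F_{n-1}(\alpha,\beta)-F_n(\alpha,\beta)=G_n(\alpha,\beta)-G_n(\alpha+1,\beta)$.
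\end{lemma}

\begin{proof}
Write $Q(u,v)=Q_n(u-n+1,v-n+1)$ and $\varkappa(v)=v^2+(v+n)^2-a^2-b^2$. The polynomial $Q$ is symmetric. It is linear
in $v(v+n)$ with leading coefficient $\varkappa(u)$, and expansion gives
\begin{equation}\label{Q}
Q(u,v)=2D(v)-(v+u)(v-u-n)\varkappa(v).
\end{equation}
Put $v=\beta+n-1$ and
$$
\Pi_0=(v+\alpha-n)(v-\alpha),\quad \Pi_1=(v+\alpha+n-1)(v-\alpha-2n+1),\quad \Pi_2=v(v+n)-\alpha(\alpha+n).
$$
Then $\Pi_0-\Pi_1=(2n-1)(2\alpha+n-1)$. After removal of the common factor
$g_n(\sigma)_{2n-2}(\delta-n+1)_{2n-2}/(D_{n+1}(\alpha)D_n(\beta))$, the assertion reads
\begin{multline*}
2(\Pi_0-\Pi_1)D(\alpha+n)D(v)+nE(n)(2\alpha+n)\Pi_1\Pi_2\\
=\Pi_0D(\alpha+n)Q(\alpha+n-1,v)-\Pi_1D(\alpha)Q(\alpha+n,v).
\end{multline*}
By (\ref{Q}), $Q(\alpha+n-1,v)=2D(v)-\Pi_1\varkappa(v)$ and $Q(\alpha-n,v)=2D(v)-\Pi_0\varkappa(v)$. Hence it suffices
to prove that
$$
nE(n)(2\alpha+n)\Pi_2=D(\alpha+n)Q(\alpha-n,v)-D(\alpha)Q(\alpha+n,v).
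$$
Both sides are linear in $v(v+n)$. Both vanish at $v=\alpha$, because $Q(\alpha-n,\alpha)=2D(\alpha)$ and
$Q(\alpha,\alpha+n)=2D(\alpha+n)$. Finally,
$$
D(\alpha+n)-D(\alpha)=n(2\alpha+n)\varkappa(\alpha),\qquad\varkappa(\alpha+n)-\varkappa(\alpha-n)=4n(2\alpha+n),
$$
so the leading coefficient on the right is
\begin{align*}
D(\alpha+n)\varkappa(\alpha-n)-D(\alpha)\varkappa(\alpha+n)
&=n(2\alpha+n)\bigl(\varkappa(\alpha)\varkappa(\alpha-n)-4D(\alpha)\bigr)\\
&=n(2\alpha+n)E(n).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}]
Let $\Phi_n(\alpha,\beta)=S(\alpha)-S(\beta)-\sum_{m=1}^nG_m(\alpha,\beta)$. This function is antisymmetric. Since
$F_0(\alpha,\beta)=S(\alpha)-S(\alpha+1)$, Lemma~\ref{l1} gives
$$
\Phi_n(\alpha,\beta)-\Phi_n(\alpha+1,\beta)=F_n(\alpha,\beta),\qquad
\Phi_n(\alpha,\beta)-\Phi_n(\alpha,\beta+1)=-F_n(\beta,\alpha).
$$
Therefore $\cF_n(\alpha,\beta):=\Phi_n(\alpha,\beta)-\Phi_n(\alpha+1,\beta+1)$ equals $F_n(\alpha,\beta)-F_n(\beta,\alpha+1)$.
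From the factorization $D(u)-D(v)=(u^2-v^2)(u^2+v^2-a^2-b^2)$ we get
$$
\sigma(2\alpha+n)D(\beta+n)-(\sigma+2n)(2\beta+n)D(\alpha)=(\sigma+n)(\delta+n)T_n(\alpha,\beta),
$$
and hence
\begin{equation}\label{diag}
\cF_n(\alpha,\beta)=c_n\,\frac{(\delta-n)_{2n+1}\,(\sigma+1)_{2n-1}\,(\sigma+n)\,T_n(\alpha,\beta)}{D_{n+1}(\alpha)D_{n+1}(\beta)}.
\end{equation}
The two summands of $p(n)$ show that the $n$th term of (\ref{main}) is
$$
G_n(\alpha,\beta+n-1)-F_n(\beta+n-1,\alpha)=\Phi_{n-1}(\alpha,\beta+n-1)-\Phi_n(\alpha,\beta+n).
$$
Similarly, the $n$th term of (\ref{fast}) is
\begin{multline*}
\cF_{n-1}(\alpha+n-1,\beta+n-1)+G_n(\alpha+n,\beta+n)\\
=\Phi_{n-1}(\alpha+n-1,\beta+n-1)-\Phi_n(\alpha+n,\beta+n).
\end{multline*}
It remains to bound the terms and to show that $\Phi_n(\alpha,\beta+n)$ and $\Phi_n(\alpha+n,\beta+n)$ tend to zero.

For fixed $\xi$ and integers $j,k\ge0$, the quotient $|(\xi+k)_j|/(k+1)_j$ is $O((j+k+1)^C)$, locally uniformly in $\xi$.
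So is its inverse if $\xi\ne0,-1,\ldots$. With Stirling's formula this gives the stated bounds for the terms. By
(\ref{diag}) it also gives, for $n\ge1$ and $k\ge0$,
\begin{align*}
\cF_n(\alpha+k,\beta+n+k)&\ll(n+k)^C\,n!^6\,\frac{(2k+n+1)_{2n}}{(k+1)_{2n}^4}
\le\frac{(n+k)^C\,2^n}{\binom{2n}n^2\binom{k+2n}{k}^3},\\
\cF_n(\alpha+n+k,\beta+n+k)&\ll(n+k)^C\,\frac{n!^6}{\binom{2n}n}\,\frac{(2k+2n+1)_{2n}}{(k+n+1)_n^8}
\le\frac{(n+k)^C\,4^n}{\binom{2n}n\binom{k+2n}{n}^6}.
\end{align*}
In the first line we used $\frac{2k+n+i}{k+i}\le\max(2,\frac{n+i}i)$ for $1\le i\le2n$, and in the second
$(2k+2n+1)_{2n}\le4^n(k+n+1)_n^2$. Both bounds are $O\bigl((n+k)^C2^{-n}\binom{n+k}n^{-1}\bigr)$, so their sums over $k$
tend to zero as $n\to\infty$. For fixed $m$ we have $G_m(\alpha+k,\beta+k)=O(k^{3-6m})$. Thus
$\Phi_n(\alpha+k,\beta+k)\to0$ as $k\to\infty$, and $\Phi_n(\alpha,\beta)=\sum_{k\ge0}\cF_n(\alpha+k,\beta+k)$.
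Applying this at $(\alpha,\beta+n)$ and $(\alpha+n,\beta+n)$ completes the proof.
\end{proof}

Now let $a^2+b^2=x^2$ and $a^2b^2=-y^4$, so that
$$
D(t)=t^4-x^2t^2-y^4,\qquad E(n)=(n^2-x^2)^2+4y^4.
$$
For small $x,y$ we have $S(\alpha)=2\sum_{i,j\ge0}\binom{i+j}i\zeta(2i+4j+3,\alpha)x^{2i}y^{4j}$. We divide (\ref{main}) by $\delta$ and let
$\beta\to\alpha$, which is allowed because the terms are holomorphic and the convergence is locally uniform.

\begin{corollary}\label{c1}
Let $\alpha\ne0,-1,-2,\ldots$, let $x,y$ be sufficiently small, and let $p(n)$ be taken at $\beta=\alpha$. Then
\begin{multline*}
\sum_{i,j\ge0}\binom{i+j}i(2i+4j+3)\,\zeta(2i+4j+4,\alpha)\,x^{2i}y^{4j}\\
=\frac14\sum_{n=1}^{\infty}\frac{(-1)^{n-1}(n-1)!^2\,(2\alpha+n-1)_{2n-2}\;p(n)}{(2n-1)\,D(\alpha+n-1)\,D_{2n}(\alpha)}\prod_{m=1}^{n-1}E(m).
\end{multline*}
\end{corollary}

For $\alpha=1$ this is a counterpart of (\ref{cohen}) for even zeta values:
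\begin{multline*}
\sum_{i,j\ge0}\binom{i+j}i(2i+4j+3)\,\zeta(2i+4j+4)\,x^{2i}y^{4j}\\
=\frac14\sum_{n=1}^{\infty}\frac{(-1)^{n-1}(n-1)!\,(3n-2)!\;r(n)}{(2n-1)(n^4-x^2n^2-y^4)}\,
\frac{\prod_{m=1}^{n-1}((m^2-x^2)^2+4y^4)}{\prod_{m=1}^{2n}(m^4-x^2m^2-y^4)},
\end{multline*}
where
$$
r(n)=(2n-1)(3n-1)\bigl((5n^2-x^2)D(2n)+9n^2E(n)\bigr)+2D(n)D(2n).
$$
The constant term of Corollary~\ref{c1}, with $\alpha=1+u$, is the following.

\begin{corollary}\label{c2}
For every complex $u\ne-1,-2,\ldots$,
$$
\zeta(4,1+u)=\frac1{12}\sum_{n=1}^{\infty}\frac{(-1)^{n-1}(n-1)!^6\,(n+2u+1)_{2n-2}}{(2n-1)(n+u)^4\,(1+u)_{2n}^4}\,p_u(n),
$$
where, with $U=(n+u)(2n+u)$ and $W=(2n+u-1)(3n+u-1)$,
$$
p_u(n)=(n+2u)(2n+u)^4\bigl(2UW+n^2(U+W)\bigr)+n^5(2n-1)(3n+2u-1)(3n+2u)^2.
$$
\end{corollary}

The same limit in (\ref{fast}) gives a series for $\zeta(4,\alpha)$ with ratio $1/4096$. At $\alpha=1$ its first two terms
add up to $1.0823231\ldots$, while $\zeta(4)=1.0823232\ldots$.

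\section{Higher differences of the digamma function}\label{S4}

By (\ref{second}), the left-hand side of (\ref{main}) multiplied by $a^2-b^2$ is
$\Delta_{\delta}\Delta_{a+b}\Delta_{a-b}\,\psi(\sigma/2)$, the general third difference of $\psi$. It depends on four variables.
We now show that no combination of digamma values in more variables can be accelerated in this way.

Let $y=(y_1,\ldots,y_r)$ be indeterminates and $K=\C(y)$. We call a WZ pair over $K$ {\it a linear Markov pair} if
$\deg_xF(n,x)\to-\infty$ and, for all large $n$,
$$
F=\rho_1H,\qquad G=\rho_2H,\qquad H=z^n\prod_i(L_i)_{p_in}^{e_i}.
$$
Here $\rho_1,\rho_2\in K(n,x)$, $z\in\C^*$, the $p_i$ are positive integers, and $e_i=\pm1$. Each $L_i$ is the sum of a real linear form
$L_i^0$ in $x,y$, possibly zero, and a complex constant, and no factor of $H$ is identically zero. The number of factors and
their lengths are not restricted.

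\begin{theorem}\label{t3}
Let $R(x)=\sum_ir_i/(x+\ell_i)$, where the $\ell_i$ are distinct real linear forms in $y$, $r_i\in K^*$, and $\sum_ir_i=0$.
If $R$ has a linear Markov pair, then the forms $x+\ell_i$ span a space of dimension at most $4$.
\end{theorem}

The proof produces an identity with three terms, each a product of linear forms. The link between such identities and
incidence geometry, which we use in the last step, is well known; see \cite{ds,py}.

\begin{proof}
{\it Step 1: passage to a continuous problem.} Replace $(x,y)$ by $(x/\eps,y/\eps)$ and expand in powers of $\eps$. Let $c(n)$ be the
product of the factors $(L_i)_{p_in}^{e_i}$ with $L_i^0=0$. Let $w=z\prod(L_i^0)^{e_ip_i}$, the product being over the other $i$, and
let $-e$ be the total degree of $w$. The hypothesis on $\deg_xF$ means that $w$ vanishes at $x=\infty$. The coefficient of $\eps^j$ in
$\prod_{k<pn}(1+\eps(k+\xi)/L^0)$ is a polynomial in $n$. Hence for $n\ge n_0$ the function $F$ becomes
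$$
\eps^{en}c(n)w^n\sum_j\eps^jf_j(n,x),\qquad f_j\in K(n,x),\quad f_j=0\ \text{ for } j\ll0.
$$
The denominators of the $f_j$ divide powers of one polynomial, so we may assume that all $f_j$ are regular at every integer $n\ge n_0$.
There is a similar expansion of $G$. The function $R$ becomes $\sum_j\eps^jR_j(x)$. Each $R_j\,dx$ has only simple poles, all among the
points $-\ell_i$, and is regular at infinity. Every $-\ell_i$ is a pole of some $R_j$.

The shift $x\mapsto x+1$ becomes $\exp(\eps\,\partial/\partial x)$. So every coefficient in the expansion of a difference is a derivative.
Since $F-R$ is a difference,
\begin{equation}\label{res}
c(n)w^nf_{j-en}(n,x)\,dx\ \text{ and }\ R_j(x)\,dx\ \text{ have the same residues for }n\ge n_0.
\end{equation}
Let a prime denote $\partial/\partial x$, and put $\nabla u=u'+nuw'/w$ for $u\in\overline K(n,x)$. In the same way (\ref{WZ}) gives
\begin{equation}\label{cont}
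\frac{c(n+1)}{c(n)}\,w\,f_{j-e}(n+1,x)-f_j(n,x)\in{\rm Im}\,\nabla .
\end{equation}
Note that $f(n,x)\in{\rm Im}\,\nabla$ if and only if $wf(n+1,x)\in{\rm Im}\,\nabla$.

\smallskip
{\it Step 2: $e=0$.} Suppose that $e\ne0$. Then (\ref{cont}) and induction on $j$ show that every $f_j$ is of the form $\nabla u$.
Fix an integer $n_1\ge n_0$ and expand $w^{n_1}u=\sum_k(n-n_1)^kv_k(x)$. Then
$$
w^{n_1}f_j=\sum_k(n-n_1)^k\,(v_k'+v_{k-1}w'/w),
$$
and the terms with $k<0$ vanish. Thus the lowest nonzero $v_k$ is constant if its index is negative. That index cannot be below $-1$,
because $w'/w$ is not the derivative of a rational function. So $v_{-1}$ is constant, and
$w^{n_1}f_j(n_1,x)=v_0'+v_{-1}w'/w$. The residue of $dw/w$ at infinity is not zero, so (\ref{res}) forces $v_{-1}=0$.
By (\ref{res}) again, all $R_j$ vanish, which is absurd.

\smallskip
{\it Step 3: a differential equation.} Fix $j$. We may change $f_j$ by an element of ${\rm Im}\,\nabla$; this preserves (\ref{cont}),
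and also (\ref{res}) for large $n$. Suppose that an irreducible factor $\pi$ of the denominator of $f_j$ involves both $n$ and $x$.
By Hermite reduction we can make the pole along $\pi$ at most simple. If it survived, then for large $n$ the form $w^nf_j\,dx$
would have a nonzero residue at a point other than the $-\ell_i$, contrary to (\ref{res}). So we may assume that
$f_j\in q(n)^{-1}\overline K(x)[n]$ for a polynomial $q$.

Put $\vartheta=w\,d/dw$, so that $\nabla=(w'/w)(\vartheta+n)$. The map $n^k\phi(x)\mapsto(-\vartheta)^k\phi(x)$ from
$\overline K(x)[n]$ to $\overline K(x)$ has kernel $(\vartheta+n)\overline K(x)[n]$. We may therefore assume that
$$
f_j\,dx=\frac{\phi_j(x)}{q(n)}\,\frac{dw}w,\qquad\phi_j\in\overline K(x).
$$
If $\nabla u$ has no pole along any $\pi$ as above, then neither has $u$. So after clearing denominators in $n$, relation
(\ref{cont}) gives
$$
P_1(-\vartheta)(w\phi_j)=P_0(-\vartheta)\phi_j,\qquad\text{where}\quad\frac{P_1(n)}{P_0(n)}=\frac{c(n+1)q(n)}{c(n)q(n+1)}
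$$
and $P_0,P_1$ are polynomials. Let $\lambda=\lim c(n)/c(n+1)\in\PP^1(\C)$. This linear differential equation in the variable $w$ has no
singular points outside $\Sigma=\{0,\lambda,\infty\}$. Hence $\phi_j$, as an algebraic function of $w$, has neither poles nor branch points
outside $\Sigma$.

\smallskip
{\it Step 4: a pencil.} By L\"uroth's theorem, the subfield of $\overline K(x)$ generated by $w$ and all the $\phi_j$ is $\overline K(t)$
for some $t=t(x)$. Write $w=\varphi(t)$. By Step~3 the cover $\varphi$ is unramified outside $\Sigma\subset\PP^1(\C)$. In characteristic
zero the fundamental group does not change under extension of an algebraically closed base field. So we may choose $t$ with
$\varphi\in\C(t)$.

The form $w^n\phi_j\,dw/w$ is pulled back from the $t$-line. Its residue at a point is the residue at the image point multiplied by the
ramification index. By (\ref{res}), the set of poles of a nonzero $R_j\,dx$ is thus a union of complete fibres of $t$. There are at
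least two such fibres, since the residues add up to zero. They lie over $\varphi^{-1}(\Sigma)$, so $t(-\ell_i)\in\PP^1(\C)$ for all $i$.
The point $t(\infty)$ is a zero of $\varphi$, so it too lies in $\PP^1(\C)$. It differs from every $t(-\ell_i)$, because $R_j\,dx$ is regular at infinity.

After a M\"obius transformation over $\C$, two of these fibres are $t=0$ and $t=\infty$, and $t(\infty)=1$. Then $t=A/B$, where $A$ and $B$ are
coprime products of powers of the forms $x+\ell_i$, of the same positive degree. Since $w=\varphi(A/B)$ and $\varphi(1)=0$, every
irreducible factor of $A-B$ in $\C[x,y]$ is proportional to some $L_i^0$.

So $A$, $B$ and $A-B$ are pairwise coprime products of real linear forms. Their factors give three disjoint nonempty sets in a real
projective space. If $L$ and $L'$ divide two different ones of these polynomials, then the third polynomial lies in the prime ideal $(L,L')$.
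One of its factors is then a linear combination of $L$ and $L'$. By Proposition~C, the factors of $AB$ span a vector space $W$ of
dimension at most $4$. Finally, each $x+\ell_i$ divides $B$ or some $A-\tau B$ with $\tau\in\C$. These are nonzero polynomials in the
elements of $W$, so $x+\ell_i\in W$.
\end{proof}

\begin{corollary}\label{c3}
Let $r\ge1$. The function $R_r(x)=\Delta_{y_1}\cdots\Delta_{y_r}(1/x)$, for which
$\sum_{k\ge0}R_r(x+k)=-\Delta_{y_1}\cdots\Delta_{y_r}\psi(x)$, has a linear Markov pair if and only if $r\le3$.
\end{corollary}

\begin{proof}
The forms $x\pm y_1/2\pm\cdots\pm y_r/2$ span a space of dimension $r+1$, so $r\le3$ is necessary. Pairs for $r=1,2$ are in
\cite{hp0,hp}. For $r=3$ put $\alpha=x-\delta/2$, $\beta=x+\delta/2$ and $y=(\delta,a+b,a-b)$, and take
$$
F(n,x)=(b^2-a^2)\cF_n(\alpha,\beta),\qquad G(n,x)=(b^2-a^2)G_{n+1}(\alpha,\beta).
$$
By (\ref{diag}), $\deg_xF=-6n-4$.
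\end{proof}

\section{The values $\zeta(s,\alpha)$ with $s\ge5$}\label{S5}

Theorem~\ref{t3} concerns generating functions. It leaves open the possibility of an isolated formula for $\zeta(5,\alpha)$. We
now exclude this for kernels in which all shifted factorials containing $x$ grow at the same rate. The kernels behind
(\ref{hp}) and (\ref{diag}) are of this shape.

\begin{theorem}\label{t4}
Let $h\ge1$, $N>m\ge0$ and $k_i,l_j$ be integers, and let $a_i,b_j$ be complex numbers with $a_i-b_j\notin\Z$. Suppose that $R\in\C(x)$
has a WZ pair such that, for all large $n$,
\begin{equation}\label{kernel}
F(n,x)=c(n)\,P(n,x)\,\frac{(x+b_1)_{hn+l_1}\cdots(x+b_m)_{hn+l_m}}{(x+a_1)_{hn+k_1}\cdots(x+a_N)_{hn+k_N}},
\end{equation}
where $P$ is a polynomial, $c(n)\ne0$, and $c(n+1)/c(n)$ is a rational function of $n$. Assume that no two poles of $R$ differ by a
rational number. Then $R$ has at most eight poles counted with multiplicity, and each pole has order at most four.
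\end{theorem}

\begin{proof}
We use only the fact that $F(n,x)-R(x)$ is a difference.

\smallskip
{\it Step 1: reductions.} The quotient in (\ref{kernel}) is $\gamma(x)\gamma^*(x+hn)$, where
$$
\gamma(x)=\frac{\prod_i\Gamma(x+a_i)}{\prod_j\Gamma(x+b_j)},\qquad
\gamma^*(x)=\frac{\prod_j\Gamma(x+b_j+l_j)}{\prod_i\Gamma(x+a_i+k_i)}.
$$
Suppose that the multisets $\{a_i\}$ and $\{b_j\}$ are invariant modulo $\Z$ under translation by $1/M$, where $M>1$. We may lower the
arguments in the numerators and raise those in the denominators by integers, at the cost of a polynomial factor. Gauss's
multiplication formula then puts $F$ in the form (\ref{kernel}) in the variable $Mx$, with $N/M$, $m/M$, $Mh$ in place of $N$, $m$, $h$.
A difference in $x$ is also a difference in $Mx$, and the hypothesis on the poles is preserved. So we may assume that there is no such $M$.

Let $-a$ be a pole of $R$ of order $s$, and let $\mu$ be the number of $i$ with $a_i\equiv a\pmod\Z$. Put $x_k=k-a+\eps$. Principal parts of a
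difference cancel when summed over a class modulo $\Z$. Hence
\begin{equation}\label{pp}
\sum_{k\in\Z}F(n,x_k)\equiv R(-a+\eps)\pmod{\C[[\eps]]}.
\end{equation}
In particular $s\le\mu$, and $R$ has at most $N$ poles counted with multiplicity. So we may assume that $N\ge5$.

\smallskip
{\it Step 2: two hypergeometric equations.} Modulo $\eps^\mu$, define
$$
u=\sum_{i<\mu}u_i(t)\eps^i=\eps^\mu\sum_{k\in\Z}\gamma(x_k)t^{-x_k},\qquad
u^*=\sum_{i<\mu}u_i^*(t)\eps^i=\sum_{k\in\Z}\gamma^*(x_k)t^{x_k}.
$$
All terms are regular at $\eps=0$. They vanish modulo $\eps^\mu$ for $k\gg0$ in the first sum and for $k\ll0$ in the second. Since $N>m$,
both series converge for all $t\ne0$.

Write $\gamma(x+1)/\gamma(x)=A(x)/B(x)$ and $\gamma^*(x+1)/\gamma^*(x)=B^*(x)/A^*(x)$, with monic polynomials of degrees $N$ and $m$. The $u_i$ and the
$u_i^*$ are annihilated by
$$
\cL=A(-\theta)-tB(-\theta-1)\qquad\text{and}\qquad\cL^*=A^*(\theta-1)-tB^*(\theta)
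$$
respectively. The adjoint of $\cL$ is $A(\theta)-tB(\theta)$. By Proposition~A(i), the solution space $\cV^*$ of $\cL^*$ is the dual of
the solution space $\cV$ of $\cL$, as a representation of the Galois group $\cG$ of $\cL$. Since $\cV$ is irreducible, $\cG$ is reductive, and
$\cV\otimes\cV^*\cong{\rm End}\,\cV$ is a direct sum of irreducible representations $\cU_\nu$. Consider the coefficient of $\eps^{\mu-s}$ in $u\otimes u^*$,
$$
v=\sum_{i+j=\mu-s}u_i\otimes u_j^*=\sum_\nu v_\nu,\qquad v_\nu\in\cU_\nu.
$$

The monodromy around $t=0$ belongs to $\cG$. It multiplies $u$ by $e^{2\pi i(a-\eps)}$ and $u^*$ by the inverse factor, so it fixes $v$ and every $v_\nu$.
Let $2\pi i\cN\in\fg$ be the logarithm of its unipotent part. Then $\cN u_i=-u_{i-1}$ and $\cN u_j^*=u_{j-1}^*$. By the Clebsch--Gordan
rule for two Jordan blocks of size $\mu$, the operator $\cN^{2s-2}$ maps the span of the $u_i\otimes u_j^*$ with $i+j=\mu+s-2$ onto the span of
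those with $i+j=\mu-s$. Thus $v$ is in the image of $\cN^{2s-2}$, and
\begin{equation}\label{jordan}
\cN^{2s-2}\ne0\ \text{ on }\cU_\nu\ \text{ whenever }v_\nu\ne0.
\end{equation}

\smallskip
{\it Step 3: a small constituent.} Write $P(n,x)=\sum p_{ij}x^i(x+hn)^j$, and put
$$
\Lambda(f\otimes f^*)=\sum p_{ij}\,\bigl((-\theta)^if\bigr)\,\bigl(\theta^jf^*\bigr).
$$
This is a $\cG$-equivariant map from $\cV\otimes\cV^*$ to the Picard--Vessiot field of $\cL$. The function $\Lambda(u\otimes u^*)$ is a Laurent
series in $t$ with finitely many negative powers, and for large $n$ its coefficient of $t^{hn}$ is $c(n)^{-1}\eps^\mu\sum_kF(n,x_k)$.
By (\ref{pp}), the coefficient of $t^{hn}$ in $\Lambda(v)$ is $r/c(n)$, where $r\ne0$ is the leading coefficient of $R$ at $-a$. Hence
$$
Y(t):=\sum_{n\ge n_0}\frac{t^{hn}}{c(n)}=\frac1{rh}\sum_\nu\sum_{\eta^h=1}\Lambda(v_\nu)(\eta t)+\text{a Laurent polynomial}.
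$$
Each nonzero $\Lambda(v_\nu)$ generates an irreducible differential module with solution space isomorphic to $\cU_\nu$. So every nontrivial
constituent of the module generated by $Y$ comes from some $\cU_\nu$ with $v_\nu\ne0$ by a substitution $t\mapsto\eta t$.

The function $Y$ is entire and is not a polynomial, so one of these constituents is irregular at infinity. On the other hand, $c(n)$ is
hypergeometric. Thus $Y$ is annihilated by an operator $A_1(\theta)-t^hB_1(\theta)$ with $\deg A_1>\deg B_1$. By Proposition~B in the variable $t^h$,
the nonzero exponential parts of this operator are distinct multiples of one power of $t$, with coefficients of equal absolute value.

Now take $X$ from Proposition~B for the operator $\cL$. We have found a constituent $\cU=\cU_\nu$, with $v_\nu\ne0$, such that
\begin{equation}\label{small}
\begin{gathered}
\text{$X$ has nonzero eigenvalues on $\cU$,}\\
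\text{and they are all simple and of the same absolute value.}
\end{gathered}
\end{equation}
Since $X$ lies in $\fg$ up to a scalar, $\fg$ acts nontrivially on $\cU$.

\smallskip
{\it Step 4: the classical cases.} Put $d=N-m$. The eigenvalues of $X$ on $\cV$ are $1,\omega,\ldots,\omega^{d-1}$, together with $0$ taken
$m$ times. If $d\ge2$, then ${\rm tr}\,X=0$ and $X\in\fg$. We go through Proposition~A(ii).

If $\fg=\fsl_N$, then $\cU$ is the adjoint representation. The eigenvalue $1$ occurs in it at least $m$ times, so $m\le1$ and $d\ge4$.
The eigenvalues $1-\omega$ and $1-\omega^2$ then contradict (\ref{small}).

If $\fg=\mathfrak{so}_N$ or $\mathfrak{sp}_N$, then $d$ is even and ${\rm End}\,\cV\cong\bigwedge^2\cV\oplus{\rm Sym}^2\cV$. As $N\ge5$, each summand has
exactly one nontrivial constituent. So all nonzero eigenvalues of $X$ on $\bigwedge^2\cV$ occur in $\cU$, with at least the same multiplicities.
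Again $m\le1$. If $d=4$, then $m=1$, and the eigenvalues $1$ and $1+\omega$ contradict (\ref{small}). If $d\ge6$, the eigenvalues $1+\omega$ and
$1+\omega^2$ do so.

\smallskip
{\it Step 5: the exceptional cases.} We are left with $d=6$. The nonzero eigenvalues of $X$ on ${\rm End}\,\cV$ are Eisenstein integers of absolute
value $1$, $\sqrt3$ or $2$, and there are six such integers for each value. So $X$ has at most six nonzero eigenvalues on $\cU$. The eigenvalue $0$ has
multiplicity $6+m^2$ in ${\rm End}\,\cV$. Hence $\dim\cU\le13$, $16$, $21$ for $N=7$, $8$, $9$ respectively.

Let $N=9$. By the table, $\cU$ contains one of the two factors of $\fg=\fsl_3\times\fsl_3$. Write $X=X_1+X_2$ accordingly. Each $X_i$ is
semisimple and has at most three distinct eigenvalues on $\cV$. If $g_\infty$ normalized each factor, the spectrum of $X_i$ would be invariant
under multiplication by $\omega$, and $X$ would be zero. So $g_\infty$ interchanges the factors. Therefore $\cU\supset\fg$ and $X_1,X_2\ne0$.
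Conjugation by $g_\infty^2$ multiplies $X_i$ by $\omega^2$, so each $X_i$ has three distinct eigenvalues. Then $X$ has twelve nonzero
eigenvalues on $\fg$, counted with multiplicity, which is too many. Thus $N\le8$, and the first assertion follows.

For $N=7,8$, the table leaves only the following nontrivial $\fg$-constituents for $\cU$:
\begin{itemize}
\item dimension $7$ for $\fg_2$ and $\mathfrak{so}_7$;
\item dimensions $8$, $10$ for $\fsl_3$, and $3$, $3\cdot3$ for $\fsl_2\times\fsl_2\times\fsl_2$;
\item dimensions $3$, $5$, $10$, $3\cdot5$ for $\fsl_2\times\mathfrak{sp}_4$, and $3$, $15$ for $\fsl_2\times\fsl_4$.
\end{itemize}
On each of them a principal nilpotent element has Jordan blocks of size at most $7$. Every nilpotent element is a limit of principal ones,
so $\cN^7=0$ on $\cU$. By (\ref{jordan}) we get $2s-2\le6$, that is, $s\le4$.
\end{proof}

Both bounds are attained. With $\alpha=x-\delta/2$, $\beta=x+\delta/2$ and generic $a,b,\delta$, the function (\ref{diag}) has the form
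(\ref{kernel}) with $N=8$ and $m=2$, and $\cF_0$ has eight simple poles. The bound on the order gives the following.

\begin{corollary}\label{c4}
Let $s\ge2$ be an integer. The summand $x^{-s}$ of the Hurwitz zeta function has a WZ pair of the form $(\ref{kernel})$ if and only if $s\le4$.
\end{corollary}

\begin{proof}
Necessity follows from Theorem~\ref{t4}. For $s=2,3$ the confluent cases of the pairs in \cite{hp0,hp} are
$$
F(n,x)=\frac{n!^2}{\binom{2n}n(x)_{n+1}^2}\qquad\text{and}\qquad F(n,x)=\frac{(-1)^nn!^4\,(2x+n)}{2\binom{2n}n(x)_{n+1}^4}.
$$
For $s=4$ divide the pair $(\cF_n,G_{n+1})$ by $6\delta$ and put $a=b=\delta=0$. By (\ref{diag}),
\[
F(n,x)=\frac{4^n\,n!^6}{6\binom{2n}n}\cdot\frac{(2x+n)(3x^2+3nx+n^2)\,(x+\frac12)_n}{(x)_{n+1}^7}.\qedhere
\]
\end{proof}

\noindent{\bf Remark.} Theorem~\ref{t4} concerns formulas valid for a variable $\alpha$. It does not conflict with Zhao's series for the single
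number $\zeta(5)$, proved in \cite{au1}. We have not been able to decide whether $x^{-5}$ has a hypergeometric WZ pair giving geometric
convergence outside the class (\ref{kernel}), for instance with shifted factorials of several different rates of growth. By
Corollary~\ref{c3}, such a pair could not be the confluent case of a linear Markov pair for the fourth difference of $\psi$.

\begin{thebibliography}{99}

\bibitem{ag} G.~Almkvist, A.~Granville, {\it Borwein and Bradley's Ap\'ery-like formulae for $\zeta(4n+3)$,}
Experiment. Math. {\bf 8} (1999), 197--203.

\bibitem{au1} K.~C.~Au, {\it Wilf--Zeilberger seeds and non-hypergeometric Ap\'ery-like series,}
J. Symbolic Comput. (2025); arXiv:2312.14051.

\bibitem{au2} K.~C.~Au, {\it Discovering hypergeometric series with harmonic numbers via Wilf--Zeilberger seeds,} arXiv:2602.08721.

\bibitem{bbb} D.~H.~Bailey, J.~M.~Borwein, D.~M.~Bradley, {\it Experimental determination of Ap\'ery-like identities for $\zeta(2n+2)$,}
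Experiment. Math. {\bf 15} (2006), 281--289.

\bibitem{bb} J.~M.~Borwein, D.~M.~Bradley, {\it Empirically determined Ap\'ery-like formulae for $\zeta(4n+3)$,}
Experiment. Math. {\bf 6} (1997), 181--194.

\bibitem{br} D.~M.~Bradley, {\it Hypergeometric functions related to series acceleration formulas,}
Contemp. Math. {\bf 457} (2008), 113--125.

\bibitem{cz} W.~Chu, W.~Zhang, {\it Accelerating Dougall's ${}_5F_4$-sum and infinite series involving $\pi$,}
Math. Comp. {\bf 83} (2014), 475--512.

\bibitem{co} H.~Cohen, {\it Ap\'ery acceleration of continued fractions,} arXiv:2401.17720.

\bibitem{ds} Z.~Dvir, A.~Shpilka, {\it Locally decodable codes with two queries and polynomial identity testing for depth $3$ circuits,}
SIAM J. Comput. {\bf 36} (2007), 1404--1434.

\bibitem{ek} M.~Edelstein, L.~M.~Kelly, {\it Bisecants of finite collections of sets in linear spaces,}
Canad. J. Math. {\bf 18} (1966), 375--380.

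\bibitem{gu} J.~Guillera, {\it Fast formulas for the Hurwitz values $\zeta(2,a)$ and $\zeta(3,a)$,} arXiv:2504.01975.

\bibitem{hp0} Kh.~Hessami Pilehrood, T.~Hessami Pilehrood, {\it Generating function identities for $\zeta(2n+2)$, $\zeta(2n+3)$ via the WZ method,}
Electron. J. Combin. {\bf 15} (2008), Research Paper 35.

\bibitem{hp} Kh.~Hessami Pilehrood, T.~Hessami Pilehrood, {\it Bivariate identities for values of the Hurwitz zeta function and supercongruences,}
arXiv:1104.3659.

\bibitem{ka} N.~M.~Katz, {\it Exponential Sums and Differential Equations,} Ann. of Math. Stud. {\bf 124}, Princeton University Press, 1990.

\bibitem{ko} M.~Koecher, {\it Letter,} Math. Intelligencer {\bf 2} (1979/80), 62--64.

\bibitem{ma} A.~A.~Markoff, {\it M\'emoire sur la transformation des s\'eries peu convergentes en s\'eries tr\`es convergentes,}
M\'em. Acad. Imp. Sci. St. P\'etersbourg {\bf 37} (1890), no.~9.

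\bibitem{mz} M.~Mohammed, D.~Zeilberger, {\it The Markov-WZ method,} Electron. J. Combin. {\bf 11} (2004), Research Paper 53.

\bibitem{py} J.~V.~Pereira, S.~Yuzvinsky, {\it Completely reducible hypersurfaces in a pencil,} Adv. Math. {\bf 219} (2008), 672--688.

\bibitem{ps} M.~van der Put, M.~F.~Singer, {\it Galois Theory of Linear Differential Equations,} Springer, 2003.

\bibitem{ri} T.~Rivoal, {\it Simultaneous generation of Koecher and Almkvist--Granville's Ap\'ery-like formulae,}
Experiment. Math. {\bf 13} (2004), 503--508.

\bibitem{sh} N.~Shalev, {\it Borwein--Bradley-type identities for Ramanujan-type series for $1/\pi^4$,} arXiv:2610.04770.

\bibitem{zu} J.~Zuniga, {\it Fast computing formulas for some Dirichlet L-series,} arXiv:2601.12495.

\end{thebibliography}

\end{document}
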